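\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\mathcal{T}}
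\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hS}{\hat{\Sigma}}
\newcommand{\vS}{\check{\Sigma}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lf}{\mathrm{lf}}

\begin{document}

\title[Corner Toeplitz operators in all dimensions]{Toeplitz operators on convex and concave corners in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Toeplitz operators on convex and concave corners of the lattice $\Z^d$, $d\geq 2$. The underlying cone is arbitrary, and the boundary may be rough.
For every such corner we establish the Toeplitz extension and construct a Fredholm operator of index one.
For polyhedral corners with any real slopes, we reduce Fredholmness to the invertibility of finitely many wedge operators.
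The direct analogue of the planar criterion can fail when $d\geq3$, and we determine exactly when it holds.
The convex and concave indices of one symbol are independent when $d\geq 3$, although the two algebras have the same $K$-theory.
For rational cones we identify this $K$-theory with the $K$-homology of an affine toric variety.
As an application, every corner carries protected corner states of a translation invariant chiral Hamiltonian.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The index of a Toeplitz operator on a corner of a lattice counts states bound to that corner.
In this paper we develop this index theory for convex and concave corners of any dimension and any conical shape.

The planar case is well understood.
Douglas--Howe \cite{DH71} and Park \cite{Pa90} showed that the Toeplitz algebra of a convex sector in $\Z^2$ is an extension, by the compact operators, of a pullback $\cS^{\alpha,\beta}$ of two half-plane algebras.
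Jiang \cite{Ji95} found an operator of index one in it, and Park--Schochet \cite{PS91} computed its $K$-theory.
Hayashi \cite[Theorem 2.7]{Ha19} proved the corresponding theorem for the union of two half-planes:
\begin{equation}\label{planar}
0\to K\to\check{\TT}^{\alpha,\beta}\to\cS^{\alpha,\beta}\to0 .
\end{equation}
He also constructed a concave operator of index one, and showed that the convex and concave indices of a symbol are opposite.
Thiang \cite{Th20} treated planar corners with imperfect boundaries, and \cite{Ha23} gives an index formula for the standard quadrant.

Less is known in higher dimensions.
Standard orthants can be handled by tensor products \cite{DH71,Ha21}.
Ojito--Prodan--Stoiber set up a groupoid framework for crystals with corners \cite{OPS24}, and described the hulls of cone semigroups under an arithmetic hypothesis on the normal vectors \cite{OPS25}.
Cuntz \cite{Cu17} computed the $K$-theory for all finitely generated subsemigroups of $\Z^2$ and raised the problem of doing so in $\Z^d$.
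For continuous Wiener--Hopf algebras of polyhedral cones, the $K$-theory was determined by Alldridge \cite{Al11}.

We first consider any set $\Sigma\subset\Z^d$ that agrees with a pointed solid convex cone, or with the complement of one, outside a boundary layer of bounded thickness.
The cone need not be polyhedral.
We obtain an extension
\begin{equation}\label{ext}
0\to K(l^2(\Sigma))\to\TT_\Sigma\overset{\gamma}{\to}\cS_\Sigma\to0
\end{equation}
(Theorem~\ref{main}) and an isometry of index $-1$ in $\TT_\Sigma$ (Theorem~\ref{indexone}).
The bound on the thickness cannot be relaxed (Remark~\ref{sharp}).
The description of $\cS_\Sigma$ by limits of translates of $\Sigma$ is the familiar one from groupoids and limit operators \cite{MR82,OPS24,RRS04}.
The new ingredient is a locally determined integer flow from the vertex to infinity, obtained from a degree argument (Proposition~\ref{flow}).
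It replaces the planar constructions of \cite{Ji95,Ha19}.

We next make $\cS_\Sigma$ explicit for polyhedral corners, with no hypothesis on the slopes (Theorem~\ref{limits}).
One would expect $\cS_\Sigma$ to be the pullback of the algebras of the tangent wedges, as in \eqref{planar}.
This is false already for three half-spaces in $\Z^3$ (Example~\ref{resonant}).
Theorem~\ref{regular} gives a necessary and sufficient condition for the expected Fredholm criterion, and Corollary~\ref{faces} contains \eqref{planar} as its case $d=2$.

We then compare convex and concave corners.
For $d\geq3$, every pair of integers occurs as the convex and the concave index of a single symbol (Theorem~\ref{independent}).
A relation survives in $K$-theory: complementary corners have isomorphic $K$-groups with opposite index maps (Theorem~\ref{complement}).
For rational cones we prove a duality with toric varieties (Theorem~\ref{duality}).
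It gives
\[
K_*(C^*_\lambda S)\cong KK_*\bigl(C_0(\Spec\C[S]),\C\bigr)
\]
for every finitely generated monoid $S\subset\Z^d$ that generates $\Z^d$ and has no nonzero units.
This solves Cuntz's problem.
The duality also shows that Hayashi's sign $-1$ becomes $(-1)^{d-1}$ (Corollary~\ref{sign}).
We do not compute the $K$-groups of irrational or non-polyhedral corners.

Sect.~2 contains the extension and the Fredholm criteria.
Sect.~3 treats the index and $K$-theory.
Sect.~4 gives the application to corner states, and Sect.~5 contains examples.

\section{Corner Toeplitz algebras and their extension}

\subsection{Setup}
Throughout, $d\geq2$ and $\Gamma=\Z^d\subset V=\R^d$.
Let $(e_x)$ be the standard basis of $l^2(\Gamma)$, and let $M_ge_x=e_{x+g}$.
For $\Lambda\subset\Gamma$, let $P_\Lambda$ be the projection onto $l^2(\Lambda)$.
Let $\TT_\Lambda$ be the $C^*$-algebra generated by the operators $T^\Lambda_g=P_\Lambda M_gP_\Lambda$, $g\in\Gamma$.
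For a continuous matrix function $h$ on $\T^d$, we write $T_\Lambda(h)$ for the compression to $\Lambda$ of the convolution operator with symbol $h$.

\begin{definition}
A \emph{proper cone} is a closed convex cone $C\subset V$ that has interior points and contains no line.
A set $\Sigma\subset\Gamma$ is a \emph{convex corner of shape $C$} if its symmetric difference with $C\cap\Gamma$ lies within bounded distance of $\partial C$.
A \emph{concave corner} is the complement $\Sigma^c=\Gamma\setminus\Sigma$ of a convex corner.
A \emph{corner} is a set of either kind.
\end{definition}

Given $\Sigma\subset\Gamma$, call a function $f$ on $\Gamma$ \emph{local} if, for some finite $D\subset\Gamma$, the value $f(x)$ depends only on $(\Sigma-x)\cap D$.
Call a set local if its characteristic function is local.
The sets $\Sigma$ and $\Sigma^c$ have the same local functions.
The operator $T^\Sigma_{-g}T^\Sigma_g$ is the projection onto $l^2(\Sigma\cap(\Sigma-g))$.
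Hence $T_g^\Sigma f$ is a polynomial in the generators whenever $f$ is local.

We identify subsets of $\Gamma$ with points of the compact space $\{0,1\}^\Gamma$.
Let $\Omega(\Sigma)$ be the closure of the set of translates of $\Sigma$.
Let $\Omega_\infty(\Sigma)$ be the set of limits of sequences $\Sigma-x_k$ with $|x_k|\to\infty$.
For a closed translation invariant $\Omega\subset\{0,1\}^\Gamma$, put
\[
\cA(\Omega)=C(\Omega)\rtimes\Gamma,\qquad \TT(\Omega)=p\,\cA(\Omega)\,p,
\]
where $p$ is the characteristic function of $\{\Lambda\mid 0\in\Lambda\}$.
Write $u_g$ for the canonical unitaries.
Each $\Lambda\in\Omega$ gives a representation $\pi_\Lambda(f)e_x=f(\Lambda-x)e_x$, $\pi_\Lambda(u_g)=M_g$.
The elements $pu_gp$ generate $\TT(\Omega)$, and $\pi_\Lambda(pu_gp)=T_g^\Lambda$.
We use three standard facts (cf.\ \cite{MR82,OPS24}).
\begin{enumerate}
\item[(F1)] $\pi_\Lambda$ is faithful on $\cA(\Omega(\Lambda))$, so $\TT(\Omega(\Lambda))=\TT_\Lambda$.
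\item[(F2)] For closed invariant $\Omega'\subset\Omega$, the restriction $\TT(\Omega)\to\TT(\Omega')$ is onto, with kernel $p(C_0(\Omega\setminus\Omega')\rtimes\Gamma)p$.
\item[(F3)] If $\Omega$ is a finite union of closed invariant sets $\Omega_i$, then $\TT(\Omega)$ is the \emph{pullback} of the $\TT(\Omega_i)$. That is, it consists of the tuples $(T_i)$ such that $T_i$ and $T_j$ agree in $\TT(\Omega_i\cap\Omega_j)$ for all $i,j$.
\end{enumerate}
The first two follow from amenability.
The third follows from (F2) and the distributivity of the lattice of ideals.
We also need the classical linearization trick, due to Higman and to Gohberg--Krupnik.

\begin{lemma}\label{linear}
Let $q$ be a square matrix of noncommutative polynomials in variables $T_g$, $g\in\Gamma$.
There is a matrix trigonometric polynomial $h$ such that, for every $\Lambda$, the operator $T_\Lambda(h)$ is obtained from $q(T^\Lambda)\oplus1$ by multiplying on both sides by elementary matrices over $\TT_\Lambda$.
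\end{lemma}
\begin{proof}
The identity
\[
\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}a&-b\\c&1\end{pmatrix}\begin{pmatrix}1&0\\-c&1\end{pmatrix}=\begin{pmatrix}a+bc&0\\0&1\end{pmatrix}
\]
replaces a monomial of degree at least two by monomials of smaller degree.
Repeat until all entries have degree at most one.
\end{proof}

\subsection{A local flow from the vertex to infinity}
Let $\varepsilon_1,\dots,\varepsilon_d$ be the standard basis of $\Gamma$.
For $\phi=(\phi_j)\colon\Gamma\to\Z^d$, put
\[
\Div\phi(x)=\sum_j\bigl(\phi_j(x)-\phi_j(x-\varepsilon_j)\bigr).
\]
In the language of tilings \cite{Ke03}, the next result says that a point is a pattern-equivariant coboundary.
An \emph{edge} of a cone is a one-dimensional face.

\begin{proposition}\label{flow}
Let $\Sigma$ be a convex corner of shape $C$.
There is a local function $\phi\colon\Gamma\to\Z^d$, supported within bounded distance of $\partial C$, such that $\Div\phi=\delta_0$.
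If $C$ is polyhedral and $F$ is an edge of $C$, the support can be taken within bounded distance of $F$.
\end{proposition}
\begin{proof}
\emph{Step 1: the normal map and its lattice version.}
Let $\Pi$ be the nearest point projection onto $C$, and put $N(x)=\Pi(x)-x$.
Let $C^*=\{y\mid\langle y,C\rangle\geq0\}$ be the dual cone.
By Moreau's decomposition, $N(x)$ is the point of $C^*$ nearest to $-x$, and $N(x)\perp\Pi(x)$.
In particular $N$ is $1$-Lipschitz and $N=-\id$ on $-C^*$.
If $N(x)\in\Int C^*$, then $\Pi(x)=0$ and $x=-N(x)$.

The Hausdorff distance $r$ between $\Sigma$ and $C$ is finite.
For $x\in\Gamma$, let $s(x)$ be the lexicographically first among the points of $\Sigma$ nearest to $x$, and put $n(x)=s(x)-x$.
The point $s'=\Pi(s(x))$ satisfies $|s'-s(x)|\leq r$ and $|s'-x|\leq|N(x)|+2r$.
By convexity,
\[
|s'-\Pi(x)|^2\leq|s'-x|^2-|N(x)|^2\leq4r|N(x)|+4r^2 .
\]
Extend $n$ to $V$ affinely on the simplices of a $\Gamma$-invariant triangulation that subdivides the unit cubes and has vertex set $\Gamma$.
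Then, for some constant $c$,
\begin{equation}\label{error}
|n(x)-N(x)|\leq c\,(1+|N(x)|)^{1/2}\qquad(x\in V).
\end{equation}

\emph{Step 2: a test segment.}
Since $d\geq2$, there are $y_0\in\Int C^*$ and $y_1\notin C^*$ such that the segment $J=[y_0,y_1]$ misses $0$.
Choose $\eta>0$ such that $\dist(y_0,\partial C^*)$, $\dist(y_1,C^*)$ and $\dist(0,J)$ all exceed $3\eta$.
Put $\mu=\max_i|y_i|+3\eta$.
By \eqref{error}, we can fix $\lambda$ so large that
\[
|n(x)-N(x)|<\eta\lambda\quad\text{whenever}\quad\min(|n(x)|,|N(x)|)\leq\mu\lambda .
\]
Choose $z_i$ within $\eta\lambda$ of $\lambda y_i$ in general position, as follows.
The segment $I=[z_0,z_1]$ should miss the images under $n$ of all $(d-2)$-simplices, and its endpoints should miss the images of all $(d-1)$-simplices.
Then
\begin{equation}\label{near}
n(x)\in I\quad\Longrightarrow\quad\dist(\lambda^{-1}N(x),J)<2\eta .
\end{equation}
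Such a point $x$ lies outside $C$ and within $\mu\lambda$ of $\partial C$.

The value $z_1$ is not attained by $n$, because $N(V)\subset C^*$.
If $n(x)=z_0$, then $|N(x)-\lambda y_0|<2\eta\lambda$, and hence $x=-N(x)$.
So $x$ lies inside the ball $B$ with centre $-\lambda y_0$ and radius $3\eta\lambda$.
On $B$ we have $N=-\id$, and on $\partial B$ we have $|n-N|<|N-z_0|$.
Thus $\deg(n,B,z_0)=(-1)^d$.

\emph{Step 3: the flow.}
Let $Q_x=x+[0,1]^d$.
Orient the common face of $Q_x$ and $Q_{x+\varepsilon_j}$ as part of $\partial Q_x$.
Let $\psi_j(x)$ be the intersection number of $I$ with the image of this face under $n$.
Then $\Div\psi(x)$ is the intersection number of $I$ with $n(\partial Q_x)$.
Up to a sign independent of $x$, this equals
\[
\deg(n,Q_x,z_0)-\deg(n,Q_x,z_1).
\]
By Step 2, $\Div\psi$ has finite support and total sum $\pm1$.
Changing the sign of $\psi$ if necessary, we assume that the sum is $1$.

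By \eqref{near}, $\psi$ is supported within bounded distance of $\partial C$.
Moreover, $\psi(x)=0$ unless all vertices of $Q_x$ lie within $\rho=\mu\lambda+r+\sqrt d$ of $\Sigma$.
This is a local condition on $x$.
Where it holds, the function $n(x+\cdot)$ on $[0,1]^d$ is determined by the part of $\Sigma-x$ within $\rho+\sqrt d$ of the origin.
Hence $\psi$ is local.

The support $A$ of $\Div\psi$ is thus a nonempty finite local set.
So $\{0\}=\bigcap_{a\in A}(A-a)$ is local, and every finitely supported function is local.
The function $\Div\psi-\delta_0$ has sum zero, so it equals $\Div\psi'$ for a finitely supported integer field $\psi'$.
Put $\phi=\psi-\psi'$.

Finally, let $C$ be polyhedral.
Take for $J$ a short segment that crosses the facet $C^*\cap F^\perp$ of $C^*$ at a relative interior point.
If $J$ and $\eta$ are small, every vector within $2\eta$ of $J$ is strictly positive on the edges of $C$ other than $F$.
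Then \eqref{near} and $N(x)\perp\Pi(x)$ force $\Pi(x)\in F$.
\end{proof}

\subsection{The corner Toeplitz extension}
Put $\cS_\Sigma=\TT(\Omega_\infty(\Sigma))$, and let $\gamma\colon\TT_\Sigma\to\cS_\Sigma$ be the restriction map.

\begin{theorem}\label{main}
For every convex or concave corner $\Sigma\subset\Z^d$, the algebra $\TT_\Sigma$ contains the compact operators, and the sequence \eqref{ext} is exact.
A matrix $T$ over $\TT_\Sigma$ is Fredholm if and only if $\pi_\Lambda(T)$ is invertible for every nonempty $\Lambda\in\Omega_\infty(\Sigma)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{flow}, applied to $\Sigma$ or to $\Sigma^c$, the function $\delta_0$ is local.
So some clopen subset of $\Omega(\Sigma)$ contains $\Sigma-x$ for $x=0$ only.
Therefore $\Sigma$ is an isolated point with trivial stabilizer, and $\Omega(\Sigma)\setminus\Omega_\infty(\Sigma)$ is its orbit.
By (F2),
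\[
\Ker\gamma=p(C_0(\Gamma)\rtimes\Gamma)p=K(l^2(\Sigma)).
\]
Hence $T$ is Fredholm exactly when $\gamma(T)$ is invertible.

Exel \cite{Ex14} proved the following for a second countable, Hausdorff, \'etale, amenable groupoid with compact unit space: an element of its $C^*$-algebra is invertible if it is invertible in every regular representation.
Apply this to $\gamma(T)+1-p$ and to the product of $\Omega_\infty(\Sigma)\rtimes\Gamma$ with a finite pair groupoid.
\end{proof}

\begin{remark}\label{sharp}
Let $\rho(t)\to\infty$ as $t\to\infty$, however slowly.
The layer $\{x\mid\dist(x,\partial C)\leq\rho(|x|)\}$ contains disjoint balls of unbounded radii.
Modify $C\cap\Gamma$ in these balls so that the resulting set $\Sigma$ displays every finite pattern infinitely often.
Then $\Sigma\in\Omega_\infty(\Sigma)$, so each $T\in\TT_\Sigma$ is a strong limit of its own translates by vectors tending to infinity.
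Thus $\TT_\Sigma$ contains no nonzero compact operator.
\end{remark}

\subsection{The symbol algebra of a polyhedral corner}
Let $\ell_1,\dots,\ell_m$ be nonzero real linear forms on $V$.
Let $X\subset V$ be any set such that membership of $x$ in $X$ depends only on the signs $\sgn\ell_i(x)\in\{+,0,-\}$.
Put $\Sigma=X\cap\Gamma$.

For $v\neq0$, let $R(v)$ be the smallest rational subspace containing $v$.
Call $w\in R(v)$ \emph{generic} if $\ell_i(w)\neq0$ for every $\ell_i$ that does not vanish on $R(v)$.
For such $w$, define
\[
\Sigma_{v,w}=\{x\in\Gamma\mid x+tv+t^{-1}w\in X\text{ for all large }t\}.
\]
For large $t$, the sign of $\ell_i(x+tv+t^{-1}w)$ is that of the first nonzero term among $\ell_i(v),\ell_i(x),\ell_i(w)$, and it is zero if all three vanish.
So there are only finitely many sets $\Sigma_{v,w}$.
Each is a tangent wedge of $X$ in which the boundary convention is prescribed by $w$.
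The first half of the next proof extends Park's approximation argument \cite{Pa90}.

\begin{theorem}\label{limits}
We have $\Omega_\infty(\Sigma)=\bigcup\Omega(\Sigma_{v,w})$, where the union is over $v\neq0$ and generic $w\in R(v)$.
Consequently, if $\Sigma$ is a corner, then $\cS_\Sigma$ is the pullback of the finitely many algebras $\TT_{\Sigma_{v,w}}$.
A matrix over $\TT_\Sigma$ is then Fredholm if and only if its images over these algebras are invertible.
\end{theorem}
\begin{proof}
Fix $v$ and a generic $w$.
The set
\[
\{u\in R(v)\mid |u|<1/k,\ \sgn\ell_i(u)=\sgn\ell_i(w)\text{ for all }i\}
\]
is nonempty and open in $R(v)$.
By Kronecker's theorem it contains a point $w_k=x_k-t_kv$ with $x_k\in\Gamma$ and $t_k\geq k$.
Then $\Sigma-x_k\to\Sigma_{v,w}$, which proves one inclusion.

Conversely, let $\Sigma-x_k\to\Lambda$ with $|x_k|\to\infty$.
Pass to a subsequence for which there are index sets $J\subset I$ with the following properties.
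The sequence $\ell_i(x_k)$ is constant for $i\in J$ and strictly monotone for $i\notin J$.
It is bounded exactly for $i\in I$.
Let $\sigma_i\in\{+,0,-\}$ be its direction of monotonicity.
Choose $k(n)>n$ so large that $y_n=x_{k(n)}-x_n$ satisfies $|y_n|\geq n$, and $|\ell_i(y_n)|\geq n$ for $i\notin I$.
Then $\sgn\ell_i(y_n)=\sigma_i$ for all $i$, and $\ell_i(y_n)\to0$ for $i\in I$.

Let $E$ be the real span of the lattice points at which $\ell_j=0$ for all $j\in J$.
Let $L\subset E$ be the subspace on which $\ell_i=0$ for all $i\in I$.
Let $R\subset E$ be the smallest rational subspace containing $L$.
Since $y_n\in E$, we can write $y_n=v_n+w_n$ with $v_n\in L$ and $w_n\to0$.
The image of $\Gamma$ in $V/R$ is discrete, so $y_n$ and $w_n$ lie in $R$ for large $n$.

Fix a large $n$.
Perturb $v_n$ within $L$ to a vector $v\neq0$ that avoids the countably many rational subspaces not containing $L$.
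Then $R(v)=R$.
Perturb $w_n$ within $R$ to a generic vector $w$.
The forms $\ell_j$, $j\in J$, vanish on $R$.
So, if the perturbations are small,
\[
\sgn\ell_i(v)=\sigma_i\quad(i\notin I),\qquad \ell_i(v)=0,\quad\sgn\ell_i(w)=\sigma_i\quad(i\in I).
\]

Now fix $x\in\Gamma$ and let $k$ be large.
For $i\notin I$, the sign of $\ell_i(x+x_k)$ is $\sigma_i$.
For $i\in I\setminus J$, the number $\ell_i(x+x_k)$ is nonzero, by strict monotonicity.
For $i\in J$, we have $\ell_i(w)=0$.
Hence $x+x_k\in\Sigma_{v,w}$ if and only if $x+x_k\in\Sigma$.
So $\Sigma_{v,w}-x_k\to\Lambda$, which proves the other inclusion.
The remaining assertions follow from (F1), (F3) and Theorem~\ref{main}.
\end{proof}

We now specialize to a proper cone $C=\{x\mid\ell_i(x)\geq0\text{ for all }i\}$, with no $\ell_i$ redundant.
For a face $F\neq C$, let $I_F=\{i\mid\ell_i|_F=0\}$ and
\begin{align*}
\hS_F&=\{x\in\Gamma\mid\ell_i(x)\geq0\text{ for all }i\in I_F\},\\
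\vS_F&=\{x\in\Gamma\mid\ell_i(x)\geq0\text{ for some }i\in I_F\}.
\end{align*}
Put $\hS_C=\vS_C=\Gamma$.
The set $\hS=\hS_{\{0\}}$ is a convex corner.
The set $\vS=\vS_{\{0\}}$ is a concave corner whose complement has shape $-C$.
For $d=2$ these are the two corners of \cite{Ha19}.
In the rest of this section $\Sigma$ is $\hS$ or $\vS$, and $\pm$ means $+$ for $\hS$ and $-$ for $\vS$.

\begin{lemma}\label{type}
Let $\Sigma_F-x_k\to\Lambda$ with $\Lambda\neq\emptyset,\Gamma$.
There is a face $G$ with $F\subset G\neq C$ such that, along a subsequence, $\ell_i(x_k)$ is bounded for $i\in I_G$ and tends to $\pm\infty$ for $i\in I_F\setminus I_G$.
The set $\Lambda$ determines $G$, which we call its \emph{type}.
Moreover, $\Lambda\in\Omega(\Sigma_{F'})$ whenever $F\subset F'\subset G$.
\end{lemma}
\begin{proof}
Pass to a subsequence on which each $\ell_i(x_k)$, $i\in I_F$, is bounded or has an infinite limit.
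Since $\Lambda\neq\emptyset,\Gamma$, no limit is $\mp\infty$, and the set $I$ of bounded indices is nonempty.
Modify $\pm x_k$ by a bounded vector so that $\ell_i$ vanishes on it for $i\in I$, and add a long vector from the relative interior of $F$.
For large $k$ this gives a point of $C$ at which exactly the forms $\ell_i$, $i\in I$, vanish.
So $I=I_G$ for a face $G\supset F$.
The set $\Lambda$ lies between two translates of $\Sigma_G$, and this determines $G$.
Finally, $\Sigma_{F'}-x_k\to\Lambda$.
\end{proof}

\begin{theorem}\label{regular}
Let $F=\R_{\geq0}v$ be an edge of $C$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma_F=\Sigma_{\pm v,w}$ for some generic $w\in R(v)$.
\item[(b)] $\Sigma_F\in\Omega_\infty(\Sigma)$.
\item[(c)] $T_g^\Sigma\mapsto T_g^{\Sigma_F}$ extends to a $*$-homomorphism $\TT_\Sigma\to\TT_{\Sigma_F}$.
\item[(d)] For every matrix trigonometric polynomial $h$ such that $T_\Sigma(h)$ is Fredholm, $T_{\Sigma_F}(h)$ is invertible.
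\end{enumerate}
The condition
\begin{equation}\label{A}
\liminf_{t\to\infty}\dist(tv,C\cap\Gamma)=0
\end{equation}
implies {\rm(a)--(d)} for both $\hS$ and $\vS$. For $\hS$ it is equivalent to them.
\end{theorem}
\begin{proof}
Theorem~\ref{limits} gives (a)$\Rightarrow$(b), and Theorem~\ref{main} gives (b)$\Rightarrow$(c),(d).

Suppose that (b) fails.
As $\Sigma_F$ is not a translate of $\Sigma$, it does not lie in $\Omega(\Sigma)$.
So there is a finite set $D\ni0$ with $\Sigma_F\cap D\neq(\Sigma-x)\cap D$ for all $x$.
The polynomial
\[
q=\prod_{g\in D\cap\Sigma_F}T_{-g}T_g\prod_{g\in D\setminus\Sigma_F}(1-T_{-g}T_g)
\]
vanishes on $\Sigma$, while on $\Sigma_F$ it fixes $e_0$.
So (c) fails.
Lemma~\ref{linear} applied to $1-q$ shows that (d) fails too.

For the remaining implications we use the following observation.

$(*)$ \emph{If $x_k=t_kv+w_k\in\Gamma$ with $|t_k|\to\infty$ and $w_k\to0$, then there is a generic $w\in R(v)$ such that, along a subsequence, $\sgn\ell_i(w_k)=\sgn\ell_i(w)$ for all $i\in I_F$.}

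Indeed, $w_k\in R(v)$ for large $k$, since $\Gamma$ has discrete image in $V/R(v)$.
Pass to a subsequence with constant signs.
Suppose that $\ell_i(w_k)=0$ for some $i\in I_F$.
Then $\ell_i$ vanishes on the span of the $x_k$, which is rational and contains $v$.
So $\ell_i$ vanishes on $R(v)$.
Hence a small generic perturbation of $w_k$ serves as $w$.

Now assume (b), say $\Sigma-x_k\to\Sigma_F$.
By Lemma~\ref{type}, we may assume that $\ell_i(x_k)\to c_i\in\R$ for $i\in I_F$, and that $\ell_i(x_k)\to\pm\infty$ otherwise.
Suppose that $c_i\neq0$ for some $i\in I_F$.
There is a lattice point $x$ such that, for large $k$, exactly one of the inequalities $\ell_i(x)\geq0$ and $\ell_i(x+x_k)\geq0$ holds.
If $\ell_i(\Gamma)$ is dense, take $\ell_i(x)$ strictly between $0$ and $-c_i$.
If it is discrete, take $\ell_i(x)=\min(0,-c_i)$.

By Dirichlet's theorem, lattice points come arbitrarily close to far points of a ray through the relative interior of the $i$-th facet.
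Add $\pm$ such a lattice point to $x$.
This preserves the above property of $x$ and makes $\pm\ell_j(x)$ as large as we wish for all $j\neq i$.
Then $x$ belongs to exactly one of $\Sigma_F$ and $\lim(\Sigma-x_k)$, a contradiction.

So all $c_i$ vanish, and $x_k=\pm t_kv+w_k$ with $t_k\to\infty$ and $w_k\to0$.
By $(*)$, a subsequence of $\Sigma-x_k$ converges to some $\Sigma_{\pm v,w}$.
This proves (a).
If $\Sigma=\hS$, then $0\in\hS_F$ gives $x_k\in C$ for large $k$, so \eqref{A} holds.
Conversely, \eqref{A} and $(*)$ give a generic $w$ with $\ell_i(w)\geq0$ for all $i\in I_F$.
This yields (a) for both corners.
\end{proof}

\begin{corollary}\label{faces}
If $T_{\Sigma_F}(h)$ is invertible for every edge $F$, then $T_\Sigma(h)$ is Fredholm.
The converse holds for all $h$ if and only if every edge satisfies {\rm(a)}.
If every edge satisfies \eqref{A}, there is an exact sequence
\[
0\to K(l^2(\Sigma))\to\TT_\Sigma\to\varprojlim_{F\neq\{0\}}\TT_{\Sigma_F}\to0,
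\]
where all maps $\TT_{\Sigma_F}\to\TT_{\Sigma_G}$, $F\subset G$, send generators to the corresponding generators.
\end{corollary}
\begin{proof}
No element of $\Omega_\infty(\Sigma)$ has type $\{0\}$.
By Lemma~\ref{type}, $\Omega_\infty(\Sigma)$ is therefore contained in the union of the $\Omega(\Sigma_F)$ over the edges $F$.
Together with Theorem~\ref{regular}, this proves the first two assertions.

Assume \eqref{A} for each edge $F$, and take a generic $w$ with $\ell_i(w)\geq0$ for $i\in I_F$, as above.
The first paragraph of the proof of Theorem~\ref{limits} gives lattice points $x_k^F$ with $0\leq\ell_i(x_k^F)\to0$ for $i\in I_F$, and $\ell_i(x_k^F)\to\pm\infty$ otherwise.
Summing over the edges of a face $G\neq C$ gives such a sequence for $G$.
Hence $\Sigma_G\in\Omega(\Sigma_F)$ for all faces $F\subset G$; for $G=C$ this is trivial.
By Lemma~\ref{type}, apart from the empty set,
\[
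\Omega(\Sigma_F)\cap\Omega(\Sigma_{F'})=\Omega(\Sigma_G),
\]
where $G$ is the smallest face containing $F$ and $F'$.
Now apply (F3).
\end{proof}

Condition \eqref{A} holds if $v$ is rational, if $R(v)=V$, or if $d=2$.

\section{A Fredholm operator of index one and the index maps}

\subsection{A Fredholm operator of index one}

\begin{theorem}\label{indexone}
For every corner $\Sigma$, there is an isometry $W\in\TT_\Sigma$ with one-dimensional cokernel.
In particular, $\ind W^*=1$.
The operator $W$ is a polynomial in the generators and maps basis vectors to basis vectors.
It fixes $e_x$ for all $x$ outside a bounded neighbourhood of the boundary of the underlying cone.
If that cone is polyhedral, the boundary may be replaced by any chosen edge.
\end{theorem}
\begin{proof}
Let $\Sigma_0\in\{\Sigma,\Sigma^c\}$ be the convex corner, let $C$ be its shape, and take $\phi$ from Proposition~\ref{flow}.
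Draw $|\phi_j(x)|$ arrows between $x$ and $x+\varepsilon_j$.
Direct them away from $x$ if $\phi_j(x)>0$, and towards $x$ otherwise.
The numbers of outgoing and incoming arrows agree at each $x\neq0$.
At $0$ there is one extra outgoing arrow.

At each point, number the incoming arrows and the outgoing arrows, using a fixed order of the $2d$ directions.
Send the $k$-th incoming arrow to the $k$-th outgoing arrow at the same point.
This defines an injection $\beta$ of the set of arrows into itself, and $\beta$ misses exactly one arrow.

Choose $\rho$ such that $B=\{x\in\Gamma\mid\dist(x,\partial C)\leq\rho\}$ contains all endpoints of arrows and the symmetric difference of $\Sigma_0$ and $C\cap\Gamma$.
Choose $b\in\Gamma$ such that the ball of radius $3\rho$ about $b$ lies in $C$.
For $x_0\in\partial C$ and $k\geq1$, the ball of radius $3\rho$ about $x_0+kb$ lies in $C$, and the one about $x_0-kb$ misses $\Int C$.
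So the sets $B+kb$, $k\in\Z$, are pairwise disjoint.
They lie in $\Sigma_0$ for $k\geq1$ and in $\Sigma_0^c$ for $k\leq-1$.

Represent the $k$-th outgoing arrow at $x$ by the point $x+kb$ if $\Sigma$ is convex, and by $x-kb$ if $\Sigma$ is concave.
This embeds the set of arrows in $\Sigma$.
Extending $\beta$ by the identity, we get an injection $\beta\colon\Sigma\to\Sigma$ that misses exactly one point.
Since $\phi$ is local, it is bounded, and $\beta(x)-x$ takes finitely many values, each on a local set.
So $We_x=e_{\beta(x)}$ has the required properties.
\end{proof}

Write $\delta_\Sigma\colon K_1(\cS_\Sigma)\to\Z$ for the index map of \eqref{ext}.
It is onto by Theorem~\ref{indexone}.
The six-term sequence then gives, for every corner,
\[
K_0(\cS_\Sigma)\cong K_0(\TT_\Sigma),\qquad K_1(\cS_\Sigma)\cong K_1(\TT_\Sigma)\oplus\Z .
\]

\subsection{Relations between convex and concave corners}
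In the plane, the indices of $T_{\hS}(h)$ and $T_{\vS}(h)$ are opposite \cite[Corollary 3.2]{Ha19}.
No relation of this kind holds in higher dimensions.

\begin{theorem}\label{independent}
Let $d\geq3$, and let $C$ be any proper polyhedral cone.
For all $a,b\in\Z$, there is a matrix trigonometric polynomial $h$ such that $T_{\hS}(h)$ and $T_{\vS}(h)$ are Fredholm, with indices $a$ and $b$ respectively.
\end{theorem}
\begin{proof}
Fix an edge $F$.
Take $\hat W\in\TT_{\hS}$ and $\check W\in\TT_{\vS}$ from Theorem~\ref{indexone}, equal to the identity away from $F$ and $-F$ respectively.

Let $\Lambda\in\Omega(\hS)\cap\Omega(\vS)$.
If $\Lambda\neq\emptyset,\Gamma$, then $\Lambda$ is at finite Hausdorff distance from some $\hS_G$ and from some $\vS_{G'}$, where $G,G'\neq C$.
The latter set contains a lattice half-space, so $G$ is a facet.
Write $\Lambda=\lim(\hS-x_k)$.
If $\dist(x_k,F)$ were bounded along a subsequence, then $\Lambda$ would have type $F$ or $\{0\}$.
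Neither is a facet, since $d\geq3$.
So $\dist(x_k,F)\to\infty$, and $\pi_\Lambda(\hat W)=1$.
In the same way, $\pi_\Lambda(\check W)=1$.

Choose a power of $\hat W$ or $\hat W^*$ of index $a$, and a power of $\check W$ or $\check W^*$ of index $b$.
By (F3), these two operators form an element of $\TT(\Omega(\hS)\cup\Omega(\vS))$.
Approximate it by a polynomial in the generators, closely enough to preserve both indices.
Then apply Lemma~\ref{linear}.
\end{proof}

The next theorem holds for corners of every shape.
It is a $K$-theoretic form of the classical relation between complementary compressions \cite{DS69}.

\begin{theorem}\label{complement}
For every corner $\Sigma$, there are isomorphisms
\[
\kappa\colon K_*(\TT_\Sigma)\to K_*(\TT_{\Sigma^c}),\qquad\kappa\colon K_*(\cS_\Sigma)\to K_*(\cS_{\Sigma^c})
\]
that commute with $\gamma_*$ and with the symbol maps to $K_*(C(\T^d))$.
They satisfy $\delta_{\Sigma^c}\circ\kappa=-\delta_\Sigma$.
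\end{theorem}
\begin{proof}
Let $\Omega$ be $\Omega(\Sigma)$ or $\Omega_\infty(\Sigma)$.
It contains the fixed points $\emptyset$ and $\Gamma$.
The evaluations $\ev_\emptyset,\ev_\Gamma\colon\cA(\Omega)\to C^*(\Gamma)$ are both split by the inclusion $\iota$ of $C^*(\Gamma)$.
The projection $p$ is full in $\Ker\ev_\emptyset$, and $1-p$ is full in $\Ker\ev_\Gamma$.
Taking complements identifies $(1-p)\cA(\Omega)(1-p)$ with the corresponding algebra of $\Sigma^c$.

So the $K$-groups for $\Sigma$ and for $\Sigma^c$ are the subgroups $\Ker(\ev_\emptyset)_*$ and $\Ker(\ev_\Gamma)_*$ of $K_*(\cA(\Omega))$.
Their symbol maps are $(\ev_\Gamma)_*$ and $(\ev_\emptyset)_*$ respectively.
Put $\kappa=\iota_*(\ev_\Gamma)_*-\id$.
It maps the first subgroup onto the second, with inverse $\iota_*(\ev_\emptyset)_*-\id$, and $(\ev_\emptyset)_*\kappa=(\ev_\Gamma)_*$ on the first subgroup.

Both $\delta_\Sigma$ and $\delta_{\Sigma^c}$ are restrictions of the index map of
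\[
0\to K(l^2(\Gamma))\to\cA(\Omega(\Sigma))\to\cA(\Omega_\infty(\Sigma))\to0 .
\]
That map vanishes on the image of $\iota_*$, because $\iota$ lifts.
This gives the last assertion.
\end{proof}

\subsection{Rational corners and toric varieties}
Let $C$ be a rational proper polyhedral cone.
For a face $F$, let $F^\circ$ be its relative interior and $V_F$ its linear span.
We treat two cases at once.
\begin{enumerate}
\item[(I)] $\Sigma=S$ is a finitely generated monoid that generates $\Gamma$ as a group and spans the cone $C$.
Let $\Gamma_F$ be the group generated by $S\cap F$.
Put $\Sigma_F=S+\Gamma_F$ and $X_F=F^\circ$.
\item[(II)] $\Sigma=\vS$.
Put $\Gamma_F=\Gamma\cap V_F$ and $\Sigma_F=\vS_F$.
Put $X_F=-F^\circ$ for $F\neq C$, and $X_C=V\setminus(-C)$.
\end{enumerate}
In case (I), $\TT_S$ is the semigroup algebra $C^*_\lambda S$, and $S=\hS$ is allowed.
We recall that for each face $F$ there is $z_F\in S\cap F$ with
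\begin{equation}\label{conductor}
z_F+(F\cap\Gamma_F)\subset S
\end{equation}
(see \cite[Chapter 2]{BG09}).
In particular, $S$ is a convex corner.
In both cases $0\in\Sigma_F$, and the stabilizer of $\Sigma_F$ is $\Gamma_F$.
Let $O_F$ be the orbit of $\Sigma_F$, and put $X=\bigcup_FX_F$.

\begin{lemma}\label{localform}
{\rm(1)} Each $x\in X_F$ has a neighbourhood $\cN_x$ in $V$ such that $\Sigma\cap t\cN_x=\Sigma_F\cap t\cN_x$ for all large $t$.
For $x\notin X$, the same holds with $\emptyset$ in place of $\Sigma_F$.

{\rm(2)} The set $\Omega(\Sigma)\setminus\{\emptyset\}$ is the disjoint union of the $O_F$.
The closure of $O_F$ lies in $\{\emptyset\}\cup\bigcup_{G\supset F}O_G$, and $O_F$ is discrete.
\end{lemma}
\begin{proof}
(1) Only case (I) with $x\in F^\circ$ and $F\neq\{0\},C$ needs an argument; for $F=C$ use \eqref{conductor}.
Let $y\in\Sigma_F$ with $|y-tx|<\eta t$.
Write $y=s+g$, where $g\in\Gamma_F$ and $s$ is a sum of generators of $S$ outside $F$.
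Take a linear form $\ell\geq0$ on $C$ whose zero set in $C$ is $F$.
Then $|s|\leq c\,\ell(s)=c\,\ell(y)\leq c'\eta t$, with constants depending only on $S$ and $\ell$.
For small $\eta$ and large $t$, it follows that $g-z_F\in F$.
Hence $y\in S$ by \eqref{conductor}.

(2) By (1), each $\Sigma_F$ lies in $\Omega(\Sigma)$.
The orbits are distinct, since $\Sigma_F$ is at finite Hausdorff distance from the tangent cone of $X$ along $X_F$.
In case (II), the statement on closures follows from Lemma~\ref{type}, because each $\ell_i(\Gamma)$ is discrete.

In case (I), let $\Sigma_F-x_k\to\Lambda\neq\emptyset$.
After a translation we may assume $0\in\Lambda$, and then $x_k\in S$.
Write $x_k=\sum_jn_{kj}a_j$ in terms of the generators of $S$.
Pass to a subsequence on which each $n_{kj}$ is constant or increases to infinity.
Let $G$ be the smallest face containing $F$ and the $a_j$ of the second kind.
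The sets $\Sigma_F-x_k$ increase, and by \eqref{conductor} their union is a translate of $\Sigma_G$.

In both cases $O_F$ is thus locally closed.
Being countable and homogeneous, it is discrete by Baire's theorem.
\end{proof}

For $-1\leq k\leq d$, let $\cI_k\subset\TT_\Sigma$ be the ideal given by the open set $\bigcup_{\dim F\leq k}O_F$.
Thus $\cI_{-1}=0$, $\cI_0=K(l^2(\Sigma))$ and $\cI_d=\TT_\Sigma$.
Moreover,
\[
\cI_k/\cI_{k-1}=\bigoplus_{\dim F=k}p(C_0(O_F)\rtimes\Gamma)p .
\]
The characteristic function $p_F$ of the point $\Sigma_F$ is a full projection in the summand of $F$, and it cuts this summand down to $C^*(\Gamma_F)$.
This identifies $K_*(\cI_k/\cI_{k-1})$ with $\bigoplus_{\dim F=k}K_*(C^*(\Gamma_F))$.

Put $\Gamma_x=\Gamma_F$ for $x\in X_F$, and $\Gamma_x=\Gamma$ for $x\notin X$.
Let $U$ be the quotient of $X\times\widehat\Gamma$ in which $(x,\chi)$ and $(x,\chi')$ are identified when $\chi=\chi'$ on $\Gamma_x$.
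Let $X_k=\bigcup_{\dim F\leq k}X_F$, and let $U_k$ be the part of $U$ over $X_k$.
Then
\[
U_k\setminus U_{k-1}=\bigsqcup_{\dim F=k}X_F\times\widehat{\Gamma_F}.
\]
For a locally compact space $Z$, write $K_*^{\lf}(Z)=KK_*(C_0(Z),\C)$.
These groups can be computed in $E$-theory \cite{CH90}, \cite[\S25]{Bl98}.

\begin{theorem}\label{duality}
In cases {\rm(I)} and {\rm(II)}, there are isomorphisms
\[
\Delta\colon K_j(\cI_l/\cI_k)\to K^{\lf}_j(U_l\setminus U_k)\qquad(-1\leq k<l\leq d).
\]
They commute with the six-term sequences of all triples $k<l<n$, up to signs that depend only on $j$.
\end{theorem}
\begin{proof}
\emph{Step 1: a pairing.}
Let $\mathfrak A$ be the quotient of $C_b([1,\infty),B(l^2(\Gamma)))$ by the functions tending to zero.
For $f\in C_0(V)$, let $f_t$ be the compact operator of multiplication by $f(\cdot/t)$.
Since $\|[f_t,M_g]\|\to0$, the formula $Q(f\otimes u_g)=(f_tM_g)_t$ defines a $*$-homomorphism $C_0(V)\otimes C^*(\Gamma)\to\mathfrak A$.

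Let $\cB$ be the algebra of all $b\in C_0(V,C^*(\Gamma))$ such that $b(x)\in C^*(\Gamma_x)$ for every $x$.
The sets $V_g=\{x\mid g\in\Gamma_x\}$ are open.
By Fej\'er's theorem, $\cB$ is the closed span of the elements $f\otimes u_g$ with $f\in C_c(V_g)$.
Restriction to $X$ maps $\cB$ onto $C_0(U)$, with kernel $C_0(V\setminus X)\otimes C^*(\Gamma)$.

Let $f\in C_c(V_g)$.
By Lemma~\ref{localform}(1) and compactness, $f_t[M_g,P_\Sigma]=0$ for large $t$.
Hence $Q(\cB)$ commutes with $P_\Sigma$ and with all translations, and so with $\TT_\Sigma$.
Also $f_tP_\Sigma=0$ for large $t$ if $f\in C_c(V\setminus X)$.
Therefore $\Phi(T\otimes b)=TQ(b)$ defines an asymptotic morphism $\Phi$ from $\TT_\Sigma\otimes C_0(U)$ to the compact operators.

Put $\cJ_k=C_0(U\setminus U_k)$.
We claim that $\Phi(\cI_k\otimes\cJ_k)=0$.
Let $a$ be a locally constant function with compact support in $\bigcup_{\dim F\leq k}O_F$, and let $f\in C_c(V\setminus X_k)$.
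Let $t$ be large and $y\in\Gamma\cap t\supp f$.
By Lemma~\ref{localform}(1), we have $a(\Sigma-y)=a(\Lambda-y)$, where $\Lambda$ is $\emptyset$ or some $\Sigma_G$ with $\dim G>k$.
This value is zero, so $\pi_\Sigma(a)f_t=0$.
The claim follows.

Thus $\Phi$ induces asymptotic morphisms on $(\cI_l/\cI_k)\otimes(\cJ_k/\cJ_l)$, and $\cJ_k/\cJ_l=C_0(U_l\setminus U_k)$.
Define $\Delta(\xi)=[\Phi]\circ(\xi\otimes1)$.

\emph{Step 2: compatibility.}
Compatibility with inclusions and quotient maps is immediate.
For the boundary maps, put
\[
A=\cI_n/\cI_k,\qquad I=\cI_l/\cI_k,\qquad B=\cJ_k/\cJ_n,\qquad J=\cJ_l/\cJ_n .
\]
Then $\Phi$ is defined on the middle term of the extension
\[
0\to(I\otimes B/J)\oplus(A/I\otimes J)\to(A\otimes B)/(I\otimes J)\to A/I\otimes B/J\to0 .
\]
So its restriction to the ideal annihilates the boundary class of this extension.
Dividing by each summand of the ideal in turn, we see that the two components of this class are $\partial_A\otimes1$ and $1\otimes\partial_B$.
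Here $\partial_A$ and $\partial_B$ are the boundary classes of $I\subset A$ and $J\subset B$.
Hence
\[
[\Phi]\circ(\partial_A\otimes1)+[\Phi]\circ(1\otimes\partial_B)=0,
\]
which is the required compatibility.

\emph{Step 3: a single face.}
By the five lemma, it remains to treat $\cI_k/\cI_{k-1}$.
Let $\dim F=k$.
Lift $p_F$ to a locally constant projection $a\in\cI_k$ that vanishes at every other point of $\{\emptyset\}\cup\bigcup_{\dim G\geq k}O_G$.
Let $f\in C_c(V\setminus X_{k-1})$.

Cover $\supp f$ by finitely many neighbourhoods $\cN_x$ from Lemma~\ref{localform}(1).
We may shrink them so that $\cN_x\cap V_F\subset X_F$ if $x\in X_F$, and $\cN_x\cap X_F=\emptyset$ otherwise.
For large $t$ and $y\in\Gamma\cap t\supp f$, it follows that $a(\Sigma-y)=1$ exactly when $y\in\Gamma_F$ and $y/t\in X_F$.
Hence different faces pair trivially.
On $C^*(\Gamma_F)\otimes C_0(X_F\times\widehat{\Gamma_F})$, the pairing is
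\begin{equation}\label{torus}
u_g\otimes(f\otimes u_{g'})\longmapsto f_tM_{g+g'}\quad\text{on }l^2(\Gamma_F).
\end{equation}

The set $X_F$ is open in $V_F$ and homeomorphic to $\R^k$.
So $C_0(X_F)\subset C_0(V_F)$ is a $KK$-equivalence, and we may replace $X_F$ by $V_F$.
Now $V_F\times\widehat{\Gamma_F}$ is the cotangent bundle $T^*Z$ of the torus $Z=\widehat{\Gamma_F}$.
The map \eqref{torus} is multiplication followed by the Connes--Higson asymptotic morphism, which induces the analytic index $K^0(T^*Z)\to\Z$ \cite{CH90,Hi93}.

By the Thom isomorphism, $K^*(T^*Z)$ is free of rank one over $K^*(Z)=\bigwedge^*\Gamma_F$.
By the Atiyah--Singer theorem, the index is the coefficient of top degree, up to sign.
So the pairing $K^*(Z)\times K^*(T^*Z)\to\Z$ is unimodular.
The universal coefficient theorem now shows that $\Delta$ is an isomorphism.
\end{proof}

In case (I), the moment map $\xi\mapsto\sum_j\xi(a_j)a_j$ is a homeomorphism from $\Hom(S,(\R_{\geq0},\cdot))$ onto $C$.
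It sends the homomorphisms with support $S\cap F$ onto $F^\circ$ \cite[\S4.2]{Fu93}.
So $(\xi,\chi)\mapsto\xi\chi$ identifies $U$ with $\Hom(S,(\C,\cdot))$, the space of complex points of $\Spec\C[S]$.
This space is the open cone over a compact space $Y$, its \emph{link}, and $U_0$ is the vertex.
Theorems~\ref{duality} and~\ref{complement} give the following.

\begin{corollary}\label{toric}
For $\Sigma=S$ as in {\rm(I)}, and also for the concave corner $\Sigma=S^c$,
\[
K_j(\TT_\Sigma)\cong K_j^{\lf}(\Spec\C[S])\cong\widetilde K_{j-1}(Y),\qquad K_j(\cS_\Sigma)\cong K_{j-1}(Y).
\]
Up to sign, the Fredholm index is the map $K_0(Y)\to K_0(\mathrm{pt})=\Z$ in $K$-homology.
\end{corollary}

\begin{corollary}\label{sign}
Let $C$ be rational, and let $\hat\cI_k$ and $\check\cI_k$ be the filtrations for $\hS$ and $\vS$.
There are isomorphisms
\[
\kappa'\colon K_*(\hat\cI_l/\hat\cI_k)\to K_*(\check\cI_l/\check\cI_k)
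\]
that commute with all six-term sequences.
They are the identity on $K_*(C(\T^d))$.
On the summand $K_*(C^*(\Gamma_F))$ of a face of codimension $c\geq1$, they are multiplication by $(-1)^{c-1}$.
In particular,
\[
\delta_{\vS}\circ\kappa'=(-1)^{d-1}\delta_{\hS}.
\]
\end{corollary}
\begin{proof}
Fix $b\in\Int C$.
For $x\in\partial C$ and $s\geq0$, put $\tau(x+sb)=-x+sb$.
This is a homeomorphism from $C$ onto the space $X$ of case (II), and it maps each $F^\circ$ onto $X_F$.
It therefore induces a filtered homeomorphism between the two spaces $U$.

Relative to an orientation of $V_F$, the map $\tau|_{F^\circ}$ has sign $(-1)^{\dim F}$ if $F\neq C$.
On $C^\circ$ it has sign $(-1)^{d-1}$, as one sees near a facet.
By Step 3 above, $\check\Delta^{-1}\tau_*\hat\Delta$ acts on the summand of $F$ by this sign.
Put $\kappa'=(-1)^{d-1}\check\Delta^{-1}\tau_*\hat\Delta$.
The last formula is the case of the vertex, where $c=d$.
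\end{proof}

For $d=2$, the group $K_1(\cS^{\alpha,\beta})$ is generated by classes coming from the two edges.
So $\kappa'$ is the identity on it, and we recover \cite[Corollary 3.2]{Ha19} for rational slopes.

\section{Topological invariants and protected corner states}

Consider a chiral Hamiltonian $H=\begin{pmatrix}0&h^*\\h&0\end{pmatrix}$ on $\Z^d$, where $h$ is a continuous matrix function on $\T^d$.
Say that $H$ is \emph{gapped away from the vertex} of a corner $\Sigma$ if $T_\Lambda(H)$ is invertible for every nonempty $\Lambda\in\Omega_\infty(\Sigma)$.
For the corners $\hS$ and $\vS$ this amounts to finitely many conditions, by Theorem~\ref{limits}.

By Theorem~\ref{main}, such an $H$ has an invariant $[\gamma(T_\Sigma(h))]\in K_1(\cS_\Sigma)$, which extends the planar invariant of \cite{Ha19}.
Its image under $\delta_\Sigma$ is $\ind T_\Sigma(h)$.
This integer is the signature of the chirality operator on the finite-dimensional space $\Ker T_\Sigma(H)$ of zero-energy corner states.

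\begin{corollary}
Let $\Sigma\subset\Z^d$ be any convex or concave corner.
Every element of $K_1(\cS_\Sigma)$ is the invariant of a translation invariant chiral Hamiltonian of finite range that is gapped away from the vertex.
In particular, every integer occurs as the signature of the corner states of such a Hamiltonian.
\end{corollary}
\begin{proof}
Represent the class by an invertible matrix of polynomials in the generators, and apply Lemma~\ref{linear}.
Elementary matrices are trivial in $K_1$.
The last assertion follows from Theorem~\ref{indexone}.
\end{proof}

\section{Examples}

\begin{example}\label{resonant}
Let $d=3$, let $\theta$ be irrational, and put
\[
\ell_1=x_1-\theta x_3,\qquad\ell_2=x_2+\theta x_3,\qquad\ell_3=x_3 .
\]
Consider the edge $F$ spanned by $v=(\theta,-\theta,1)$.
Here $R(v)=\{x_1+x_2=0\}$, so every generic $w$ satisfies $\ell_1(w)=-\ell_2(w)\neq0$.
If $\ell_1(w)<0$, then
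\[
\hS_{v,w}=\{\ell_1>0\text{ and }\ell_2\geq0\},\qquad\vS_{-v,w}=\{\ell_1>0\text{ or }\ell_2\geq0\}.
\]
The first set misses $0\in\hS_F$, and the second misses $(0,-1,0)\in\vS_F$.
The case $\ell_2(w)<0$ is symmetric.

So Theorem~\ref{regular}(a) fails for both corners.
Neither corner algebra has a generator-preserving homomorphism to the algebra of its tangent wedge along $F$.
Each contains, at the matrix level, a Fredholm Toeplitz operator whose symbol gives a non-invertible operator on that wedge.
The half-open wedges above are the ones that enter the Fredholm criterion.
\end{example}

\begin{example}
Let $d=2$ in case (I), and let $a_1,a_2$ generate the groups $\Gamma_F$ of the two edges.
The link $Y$ is the double mapping cylinder of the two maps $\widehat\Gamma\to\widehat{\Z a_i}$.
Its homology groups in degrees $0,1,2,3$ are $\Z$, $\Gamma/(\Z a_1+\Z a_2)$, $0$ and $\Z$.
Corollary~\ref{toric} gives
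\[
K_0(\TT_S)\cong\Z\oplus\Gamma/(\Z a_1+\Z a_2),\qquad K_1(\TT_S)=0 .
\]
This is the formula of \cite{PS91,Cu17}.
\end{example}

\begin{example}
Let $S\subset\Z^3$ be generated by $(0,0,1)$, $(1,0,1)$, $(0,1,1)$ and $(1,1,1)$.
Then $\Spec\C[S]$ is the quadric cone $z_1z_2=z_3z_4$, whose link is the product of a $2$-sphere and a $3$-sphere.
For both the convex and the concave corner we obtain
\[
K_0(\TT_\Sigma)\cong\Z^2,\qquad K_1(\TT_\Sigma)\cong\Z,\qquad K_1(\cS_\Sigma)\cong\Z^2 .
\]
In contrast with the planar case, the Fredholm index does not determine the class of a gapped Hamiltonian in $K_1(\cS_\Sigma)$.
\end{example}

\end{document}
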